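\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{A short proof of Borg's theorem on the product of weights of
cross-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\footnotesize Two families are \emph{cross-$t$-intersecting} if any member of
one has at least $t$ elements in common with any member of the other. Borg proved
that two $t$-stars maximise the product of weights of cross-$t$-intersecting
subfamilies of compressed hereditary families, provided that the weights respect
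compressions and decrease by a factor of at least $t+u$ along inclusions, where
$u\geq 0$ and $u>(6-t)/3$. We give a short, self-contained proof of this theorem,
including its cases of equality. The proof rests on two linear inequalities, and
it uses neither induction nor generating sets. We then use the same inequalities
to show that the condition $u>(6-t)/3$ can be dropped, as Borg conjectured.}
\end{abstract}

\section{Introduction}\label{intro}

All sets in this paper are finite, and a \emph{family} is a set of sets. We write
$[n]$ for $\{1,\dots,n\}$, $2^{[n]}$ for the family of its subsets, and
$\binom{[n]}{k}$ for the family of its $k$-element subsets, or \emph{$k$-sets}.
Given a family $\cF$ and a $t$-set $T$, the \emph{$t$-star} $\cF(T)$ consists of
the members of $\cF$ that contain $T$. Families $\cA$ and $\cB$ are
\emph{cross-$t$-intersecting} if $|A\cap B|\geq t$ whenever $A\in\cA$ and
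$B\in\cB$. If this holds with $\cB=\cA$, then $\cA$ is \emph{$t$-intersecting}.

Erd\H{o}s, Ko and Rado \cite{EKR} showed that for large $n$, no $t$-intersecting
subfamily of $\binom{[n]}{k}$ is larger than a $t$-star. The exact range of $n$
was found by Frankl \cite{F1} and Wilson \cite{W}, and the remaining values were
settled by Ahlswede and Khachatrian \cite{AK}. The corresponding problem for the
product of sizes of two cross-$t$-intersecting families was treated for $t=1$ by
Pyber \cite{P} and by Matsumoto and Tokushige \cite{MT}; see \cite{FLST,ZW} for
larger $t$. Borg \cite{B} proved a theorem on weighted sets from which he derived
product bounds for uniform families, integer sequences and multisets. This
theorem is our subject, and its statement requires a few definitions.

For $i,j\in[n]$ and $A\subseteq[n]$, let
\[
\delta_{i,j}(A)=\begin{cases}
(A\setminus\{j\})\cup\{i\} & \text{if $j\in A$ and $i\notin A$},\\
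A & \text{otherwise}.
\end{cases}
\]
A family $\cF\subseteq 2^{[n]}$ is \emph{compressed} if it is closed under every
$\delta_{i,j}$ with $i<j$, and \emph{hereditary} if it is closed under taking
subsets. A \emph{weight function} on $\cF$ is a function $w$ from $\cF$ to the
positive reals. For $\cA\subseteq\cF$, we put $w(\cA)=\sum_{A\in\cA}w(A)$.

\begin{theorem}[Borg {\cite[Theorem~1.3]{B}}]\label{main}
Let $1\leq t\leq n$ and $T=[t]$, and let $u\geq0$ be a real number with
$u>\frac{6-t}{3}$. Let $\cG$ and $\cH$ be non-empty compressed hereditary
subfamilies of $2^{[n]}$, with weight functions $g$ and $h$, respectively.
Suppose that for $(\cF,w)=(\cG,g)$ and for $(\cF,w)=(\cH,h)$,\\
(a) $w(A)\geq(t+u)w(B)$ whenever $A\subsetneq B\in\cF$ and $|A|\geq t$, and\\
(b) $w(\delta_{i,j}(A))\geq w(A)$ whenever $A\in\cF$ and $1\leq i<j\leq n$.\\
Then all cross-$t$-intersecting families $\cA\subseteq\cG$ and $\cB\subseteq\cH$
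satisfy
\[
g(\cA)h(\cB)\leq g(\cG(T))h(\cH(T)).
\]
If $u>0$ and both $\cG$ and $\cH$ have a member of size at least $t$, then
equality holds exactly when $\cA=\cG(T')$ and $\cB=\cH(T')$ for a $t$-set $T'$
with $g(\cG(T'))=g(\cG(T))$ and $h(\cH(T'))=h(\cH(T))$.
\end{theorem}

The original proof is by induction on $n$. It treats $n=t+1$ and $n=t+2$ by a
lengthy case analysis, passes the weights to four families on $[n-1]$, and
carries the cases of equality through every branch. Wu and Feng \cite{WF}
recently determined the maximum, in the full range $u\geq0$, for the special case
of product measures on $2^{[n]}$. Following Zhang and Wu \cite{ZW}, they use the
generating sets of \cite{AK}. Their argument requires estimates for a rational
function of several parameters, separate treatment of several boundary
configurations, and the Kruskal--Katona Theorem for $t=2$.

Our proof of Theorem~\ref{main} shares its starting point with these proofs. The
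two alterations of an optimal pair of families, and the double count that
accompanies them, are due to Borg \cite{Bseq,B}, and they are also used in
\cite{ZW,WF}. We apply them at the largest \emph{necessary intersection point}, a
notion that Gupta, Mogge, Piga and Sch\"ulke \cite{GMPS} introduced for the
maximum sum problem; this removes the induction. The main simplification is that,
in suitable variables $\xi$ and $\eta$, the two alterations say exactly that
\[
(t+u)\xi\leq1+\eta\quad\text{and}\quad(t+u)\eta\leq1+\xi .
\]
These inequalities remain valid in the degenerate cases. They immediately exclude
all configurations but one, and they reduce that one to a direct comparison with
the star, so no analysis of small ground sets is needed.

Borg \cite[Remark~1.4]{B} conjectured that the bound in Theorem~\ref{main} holds
with $u=0$ for every $t$, and showed that it fails for $u<0$. His theorem covers
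$t\geq7$, and the case $t=u=1$ is in \cite{Bseq} (see also \cite{Bsharp}). Our
proof gives the conjecture for $t\geq4$ without any change, and a further
argument gives the rest.

\begin{theorem}\label{full}
Theorem~\ref{main} holds for every real number $u\geq0$.
\end{theorem}

Taking $\cG=\cH=2^{[n]}$, and taking $g$ and $h$ to be product measures with
biases at most $1/(t+1)$, we recover the above result of Wu and Feng.

Section~\ref{comp} contains the standard fact about compressions that we need.
Theorem~\ref{main} is proved in Section~\ref{proof}, without appeal to any
external result. Section~\ref{remaining} is needed only for Theorem~\ref{full}.

\section{The compression operation}\label{comp}

For $\cA\subseteq2^{[n]}$, the family $\Delta_{i,j}(\cA)$ is obtained by
replacing each $A\in\cA$ by $\delta_{i,j}(A)$, unless the latter set is already
in $\cA$. This operation goes back to \cite{EKR}. The following lemma is well
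known (see \cite{F2}), and we include its proof for completeness.

\begin{lemma}\label{complemma}
For any $\cA$ and $\cB$ as in Theorem~\ref{main}, there are compressed
cross-$t$-intersecting families $\cA^*\subseteq\cG$ and $\cB^*\subseteq\cH$ such
that $g(\cA^*)\geq g(\cA)$, $h(\cB^*)\geq h(\cB)$, and $\cA^*$ and $\cB^*$ have
as many sets of each size as $\cA$ and $\cB$, respectively.
\end{lemma}
\textbf{Proof.} Let $i<j$, $\delta=\delta_{i,j}$, $C\in\Delta_{i,j}(\cA)$ and
$D\in\Delta_{i,j}(\cB)$. We claim that $|C\cap D|\geq t$. This is clear if
$C\in\cA$ and $D\in\cB$, so by symmetry we may assume that $C=\delta(A)\neq A$
with $A\in\cA$. If $D=\delta(B)$ for some $B\in\cB$, then
$|C\cap D|\geq|A\cap B|\geq t$. Otherwise $D\neq\delta(D)\in\cB$, and
$|C\cap D|=|A\cap\delta(D)|\geq t$.

Thus applying $\Delta_{i,j}$ to both families keeps them cross-$t$-intersecting.
It also keeps them inside $\cG$ and $\cH$, preserves the sizes of their members,
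and by (b) decreases neither weight. Every application that changes a family
lowers the sum of the elements of its members, so finitely many applications make
both families compressed.\hfill$\Box$

\section{Proof of the main result}\label{proof}

\textbf{Proof of Theorem~\ref{main}.} Let $x=t+u$, and note that $x>2+t/2$. We
may assume that $\cG$ and $\cH$ both have a member of size at least $t$, since
otherwise both sides of the bound are $0$. Then $T\in\cG\cap\cH$. We may also
assume that $x>t$. Indeed, multiplying the weight of each set $F$ by
$(1+\varepsilon)^{-|F|}$ replaces $x$ by $(1+\varepsilon)x$, and the bound for
$x=t$ follows on letting $\varepsilon\to0$.

Call a pair $(\cA,\cB)$ as in the theorem \emph{optimal} if it maximises
$g(\cA)h(\cB)$. Such a pair satisfies
\begin{equation}\label{opt}
g(\cA)h(\cB)\geq g(\cG(T))h(\cH(T))>0.
\end{equation}
It suffices to show that every optimal pair of compressed families is
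$(\cG(T),\cH(T))$. For then Lemma~\ref{complemma} turns any optimal pair
$(\cA,\cB)$ into this one, and by optimality neither weight changes. This gives
the bound, and it shows that $\cA$ and $\cB$ each contain a $t$-set. These must
be the same set $T'$, so $\cA\subseteq\cG(T')$ and $\cB\subseteq\cH(T')$, and
both inclusions are equalities by optimality. The converse part of the statement
on equality is trivial.

So let $(\cA,\cB)$ be an optimal pair of compressed families. Let $m$ be the
least integer such that
\[
|A\cap B\cap[m]|\geq t\quad\text{for all $A\in\cA$ and $B\in\cB$}.
\]
If $m=t$, then $\cA\subseteq\cG(T)$ and $\cB\subseteq\cH(T)$, and we are done by
(\ref{opt}). Suppose that $m>t$.\medskip

Call $(A,B)\in\cA\times\cB$ \emph{critical} if $|A\cap B\cap[m-1]|<t$. In this
case $m\in A\cap B$ and $|A\cap B\cap[m]|=t$. Also $[m]\subseteq A\cup B$,
because if $i\in[m]\setminus(A\cup B)$, then $\delta_{i,m}(A)\in\cA$ shares only
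$t-1$ elements of $[m]$ with $B$. Therefore
\begin{equation}\label{sum}
|A\cap[m]|+|B\cap[m]|=m+t\quad\text{for every critical pair $(A,B)$}.
\end{equation}
A critical pair exists by the choice of $m$. Fix one, and let $r$ and $s$ be the
two sizes in (\ref{sum}), so that $r,s\geq t$ and $r+s=m+t$. Among all critical
pairs with these two sizes, let $\cR\subseteq\cA$ be the family of first members
and $\cS\subseteq\cB$ the family of second members. Define
\[
\xi=\frac{g(\cA\setminus\cR)}{g(\cR)},\qquad
\eta=\frac{h(\cB\setminus\cS)}{h(\cS)}.
\]

For $A\in\cR$ and each of the $m-r$ elements $i$ of $[m]\setminus A$, the set
$\delta_{i,m}(A)$ lies in $\cA\setminus\cR$ and has weight at least $g(A)$. A
given set arises in this way at most $r$ times, since $i$ is one of its $r$
elements in $[m]$. Hence
\begin{equation}\label{count}
\xi\geq\frac{m-r}{r}=\frac{s-t}{r}.
\end{equation}

Next we show that
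\begin{equation}\label{key}
x\xi\leq1+\eta\quad\text{and}\quad x\eta\leq1+\xi.
\end{equation}
By symmetry, it is enough to prove the first inequality. If $s=t$, then a member
of $\cS$ forms a critical pair with every member of $\cA$, so $\cA=\cR$ by
(\ref{sum}), and $\xi=0$. Let $s>t$, and put
$\cS'=\{B\setminus\{m\}\colon B\in\cS\}\subseteq\cH$. The definition of $m$ gives
$\cS'\cap\cB=\emptyset$, and (a) gives $h(\cS')\geq xh(\cS)$. By (\ref{sum}), no
member of $\cA\setminus\cR$ forms a critical pair with a member of $\cS$, so
$\cA\setminus\cR$ and $\cB\cup\cS'$ are cross-$t$-intersecting. Their product of
weights is at most $g(\cA)h(\cB)$. Dividing by $g(\cR)h(\cS)$, we obtain
$\xi(1+\eta+x)\leq(1+\xi)(1+\eta)$, that is, $x\xi\leq1+\eta$.

Applying (\ref{key}) to the larger of $\xi$ and $\eta$ yields
\begin{equation}\label{small}
\max\{\xi,\eta\}\leq\frac1{x-1}<1.
\end{equation}
We may assume that $r\leq s$, and so $s\geq t+1$. If $s\geq t+2$, then
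(\ref{count}) gives $\xi\geq\frac{2}{t+2}>\frac1{x-1}$, contrary to
(\ref{small}). Thus $s=t+1$. If $r=t$, then $\eta=0$ as above, and (\ref{count})
gives $x\xi\geq x/t>1$, contrary to (\ref{key}). Thus $r=t+1$.\medskip

It follows that
\begin{equation}\label{large}
|B\cap[m]|\geq m-1\quad\text{for every $B\in\cB$}.
\end{equation}
Otherwise the compressed family $\cB$ has a member $B$ with
$B\cap[m]\subseteq[m-2]$. Each $A\in\cR$ then has $t$ elements in $[m-2]$ and
contains $m$, so it omits $m-1$ because $r=t+1$. Hence $\delta_{m-1,m}$ maps
$\cR$ injectively into $\cA\setminus\cR$, and $\xi\geq1$ by (b), contrary to
(\ref{small}).

Since $r=s=t+1$, we have $m=t+2$, and (\ref{large}) holds for $\cA$ too. So each
$A\in\cA\setminus\cG(T)$ omits exactly one element $i$ of $[t+2]$, and $i\in T$.
The set $A'=\delta_{i,t+1}(A)\setminus\{t+2\}$ meets $[t+2]$ in $T$, so it lies
in $\cG(T)\setminus\cA$. Also $g(A')\geq xg(A)$ by (a) and (b), and $A$ is
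determined by $A'$ and $i$. As $x>t$ and $T\in\cG(T)\setminus\cA$, we get
\[
g(\cA\setminus\cG(T))\leq\frac tx\,g(\cG(T)\setminus\cA)<g(\cG(T)\setminus\cA).
\]
Thus $g(\cA)<g(\cG(T))$. In the same way $h(\cB)<h(\cH(T))$, which contradicts
(\ref{opt}).\hfill$\Box$

\begin{rem}\label{usage}
\emph{The inequality $x>2+t/2$ was needed only to exclude $s\geq t+2$. The rest
of the proof uses only $x>\max\{t,2\}$, and the reduction to optimal pairs of
compressed families uses only $x>t$. The argument for (\ref{large}) requires
$r=t+1$, but it places no condition on $s$.}
\end{rem}

\section{The remaining cases}\label{remaining}

Here we prove Theorem~\ref{full}. For $t=1$, and only there, we use the following
unweighted result.

\begin{theorem}[Borg {\cite[Theorem~3.1]{Bsub}}]\label{unweighted}
If $\cG$ and $\cH$ are compressed hereditary subfamilies of $2^{[n]}$, and
$\cA\subseteq\cG$ and $\cB\subseteq\cH$ are cross-$1$-intersecting, then
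$|\cA||\cB|\leq|\cG(\{1\})||\cH(\{1\})|$.
\end{theorem}
\textbf{Proof of Theorem~\ref{full}.} We keep the notation and reductions of
Section~\ref{proof}. Thus $x>t$, the pair $(\cA,\cB)$ is optimal and compressed,
and we have to show that $m=t$. If $t\geq4$, then $x>2+t/2$, and the proof in
Section~\ref{proof} applies.\medskip

Let $t=1$. For $\lambda>0$, the family
$\cG_\lambda=\{\emptyset\}\cup\{G\in\cG\colon g(G)>\lambda\}$ is compressed and
hereditary by (a) and (b). Define $\cH_\mu$ in the same way.
Theorem~\ref{unweighted} gives
\[
|\cA\cap\cG_\lambda|\,|\cB\cap\cH_\mu|\leq|\cG_\lambda(T)|\,|\cH_\mu(T)|.
\]
The integrals of the two sides over all $\lambda,\mu>0$ are $g(\cA)h(\cB)$ and
$g(\cG(T))h(\cH(T))$, so by (\ref{opt}) equality holds almost everywhere. If
$g(T)/x<\lambda<g(T)$ and $h(T)/x<\mu<h(T)$, then $\cG_\lambda$ and $\cH_\mu$
contain $T$ but no larger set. Hence $\cA$ and $\cB$ each contain a $1$-set.
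Being compressed, they both contain $T$, and so $m=1$.\medskip

Now let $t\in\{2,3\}$, and suppose that $m>t$. By Remark~\ref{usage}, we may
assume that $r\leq s$ and $s\geq t+2$. By (\ref{count}) and (\ref{small}),
$(t-1)(s-t)<r$. Thus $r=s=5$ if $t=3$, and $r\in\{s-1,s\}$ if $t=2$. Put
\[
\alpha=\frac{g(\cA)}{g(\cG(T))},\qquad\beta=\frac{h(\cB)}{h(\cH(T))}.
\]
We will contradict (\ref{opt}) by showing that $\alpha\beta<1$.

For $K\subseteq[m]$, let $\bar g(K)$ be the total weight of the sets $G\in\cG$
with $G\cap[m]=K$. The non-negative function $\bar g$ satisfies (a) and (b) on
$2^{[m]}$. Let $g_k$ be its mean over $\binom{[m]}{k}$, and define $h_k$
likewise. By (a), $g_k\geq tg_{k+1}$ for $t\leq k<m$. By (b), the mean of
$\bar g$ over the $k$-sets containing a given set $U$ does not decrease when $U$
is replaced by $\delta_{i,j}(U)$ with $i<j$. Averaging over all $U$ of a given
size, we see that this mean is at least $g_k$ for $U=T$ and at most $g_k$ for
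$U=\{m\}$. Writing $D_r=\sum_{k=t}^r\binom{m-t}{k-t}t^{r-k}$, we therefore have
\begin{equation}\label{star}
g(\cG(T))\geq D_rg_r+\sum_{k>r}\binom{m-t}{k-t}g_k
\quad\text{and}\quad 0<g(\cR)\leq\binom{m-1}{r-1}g_r,
\end{equation}
and similarly for $h$, $\cS$ and $s$. By (\ref{small}),
$g(\cA)=(1+\xi)g(\cR)<\frac{t}{t-1}g(\cR)$, and the same holds for $\cB$. Hence
\begin{equation}\label{ratio}
\alpha<\frac{t}{t-1}\cdot\frac{\binom{m-1}{r-1}}{D_r},\qquad
\beta<\frac{t}{t-1}\cdot\frac{\binom{m-1}{s-1}}{D_s}.
\end{equation}
If $t=3$, then $m=7$ and $\alpha,\beta<\frac32\cdot\frac{15}{27}<1$. From now on,
let $t=2$, so that $m=r+s-2$.

Suppose $s\geq5$. Let $c=\binom{m-2}{r-2}=\binom{m-2}{s-2}$,
$c'=\binom{m-2}{r-3}$ and $c''=\binom{m-2}{r-4}$. Then
\[
\frac{c'}{c}=\frac{r-2}{s-1},\qquad\frac{c''}{c'}=\frac{r-3}{s},\qquad
\binom{m-1}{s-1}=c+c',\qquad D_r\geq c+2c'+4c''.
\]
If $r=s$, then $c''\geq3c/10$, so $D_r\geq2(c+c')$, and (\ref{ratio}) gives
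$\alpha,\beta<1$. If $r=s-1$, then $\binom{m-1}{r-1}=2c$, $c'\geq c/2$ and
$c''\geq c/10$. So $D_r\geq\frac75c+2c'\geq\frac{12}{5}c$ and
$D_s=c+2D_r\geq\frac{19}{5}(c+c')$, and (\ref{ratio}) gives
$\alpha\beta<\frac53\cdot\frac{10}{19}<1$.

Suppose $r=3$ and $s=4$, so that $m=5$, $D_3=5$ and $D_4=13$. Then
$\alpha<\frac{12}{5}$ by (\ref{ratio}). Since $r=t+1$, (\ref{large}) holds, and
hence $h(\cB)\leq5h_4+h_5$. By (\ref{star}) and $h_5\leq h_4/2$,
\[
\beta\leq\frac{5h_4+h_5}{13h_4+h_5}\leq\frac{11}{27}.
\]
Thus $\alpha\beta<\frac{44}{45}$.

Finally, suppose $r=s=4$, so that $m=6$ and $g(\cG(T))\geq18g_4+4g_5+g_6$. If
every member of $\cA$ has at least four elements in $[6]$, then
$g(\cA)\leq15g_4+6g_5+g_6$, and $\alpha<1$ because $2g_5\leq g_4$. Otherwise the
compressed family $\cA$ has a member $A$ with $A\cap[6]\subseteq[3]$. Then every
member of $\cB$ has at least two elements in $[3]$, so no member of $\cR$
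contains $[3]$. The ten $4$-subsets of $[6]$ containing $6$ have mean at most
$g_4$ under $\bar g$, and $\{1,2,3,6\}$ is a heaviest one by (b). Hence
$g(\cR)\leq9g_4$, so $g(\cA)<18g_4$, and again $\alpha<1$. By symmetry,
$\beta<1$.\hfill$\Box$

\end{document}
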